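\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\trace}{\operatorname{trace}}
\DeclareMathOperator*{\minimize}{minimize}
\newcommand{\Xs}{X^\star}
\newcommand{\Ps}{P^\star}
\newcommand{\rs}{r^\star}
\newcommand{\sig}{\sigma^\star}

\title{A Short Proof of Global Optimality in\\ Low-rank Matrix Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits a theorem of Zhu, Li, Tang, and Wakin on minimizing a well-conditioned function of a rectangular low-rank matrix in factored form. The theorem says that each critical point of the factored objective, regularized to balance the factors, is either a global minimizer or a saddle with an explicit amount of negative curvature. We give a self-contained proof of about one page. It splits the error into two orthogonal pieces and compares the pieces and the gradient with a single distance between column spaces, which then cancels. No alignment of factors, lifting, or theory of best low-rank approximation is needed. The proof improves the original constants and allows any positive regularization weight. One further computation with a $2\times2$ matrix extends it to the sharp range of condition numbers.
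\end{abstract}

\section{Introduction}
Let $f:\R^{n\times m}\to\R$ be twice continuously differentiable, and consider the program
\begin{equation}\label{eq:original}
\minimize_{X\in\R^{n\times m}}\ f(X)\quad\text{subject to}\quad\rank(X)\le r.
\end{equation}
Following Burer and Monteiro~\cite{BM}, one can remove the constraint by writing $X=UV^\T$ with $U\in\R^{n\times r}$ and $V\in\R^{m\times r}$. A penalty with weight $\mu>0$ keeps the two factors on the same scale~\cite{Tu}, and the objective becomes
\begin{equation}\label{eq:factored}
\rho(U,V)=f(UV^\T)+\frac{\mu}{4}\|U^\T U-V^\T V\|_F^2 .
\end{equation}
This function is in general nonconvex. Zhu, Li, Tang, and Wakin~\cite[Theorem~3]{ZLTW} proved that, for well-conditioned $f$ with a low-rank critical point, all non-optimal critical points of $\rho$ are nevertheless strict saddles, and they bounded the curvature there. Our aim is to prove all of their theorem by a much shorter route.

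\subsection{Summary of Results}
As in~\cite{ZLTW}, we call $f$ \emph{$(2r,4r)$-restricted strongly convex and smooth}, with constants $0<\alpha\le\beta$, if
\begin{equation}\label{eq:rsc}
\alpha\|Z\|_F^2\le[\nabla^2f(X)](Z,Z)\le\beta\|Z\|_F^2
\end{equation}
whenever $\rank(X)\le2r$ and $\rank(Z)\le4r$.

\begin{thm}[informal]\label{thm:informal}
Let \eqref{eq:rsc} hold with $\beta<2\alpha$, and let $\nabla f$ vanish at a matrix $\Xs$ of rank at most $r$ whose least nonzero singular value is $\sig$. At each critical point of $\rho$, either $UV^\T=\Xs$ or the Hessian has an eigenvalue at most $-(\alpha-\beta/2)\sig$.
\end{thm}

\begin{remark}
The proof consists of two inequalities. Take a non-optimal critical point, let $\gamma$ be the spectral norm of $\nabla f(UV^\T)$, and let $s$ be the least eigenvalue of $U^\T U$. Then
\begin{equation}\label{eq:two}
\lambda_{\min}(\nabla^2\rho)\le\beta s-\gamma,\qquad
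\gamma\ge\beta s+(\alpha-\tfrac{\beta}{2})\sig .
\end{equation}
The first comes from a known rank-one perturbation. The second, with its elementary proof, is the contribution of this paper.
\end{remark}

\subsection{Related Works}
Two kinds of argument are relevant here. The first rotates an optimal pair of factors toward the given critical point and tests the Hessian on the difference~\cite{BNS,Park,GJZ,LZT}. The proof in~\cite{ZLTW} is of this kind. It needs a restricted orthogonality property, a projected error bound for lifted $(n+m)\times(n+m)$ matrices, three inequalities on aligned factors quoted from other papers, estimates for four terms of the Hessian, and a comparison of the lifted error with the original one. We need none of the lifted or aligned estimates, and the regularizer contributes nothing to our curvature computation.

The second kind compares the spectral norm of the gradient with the singular values of the current point, and our proof belongs to it. The closest work is that of Ha, Liu, and Barber~\cite{HLB}. They show that second-order critical points of the factored problem are fixed points of projected gradient descent, treating full and deficient rank separately, and then exclude non-optimal fixed points for $\beta<2\alpha$. Our test direction is theirs, specialized to balanced factors; they credit its rank-deficient case to~\cite{BBJN}. Uschmajew and Vandereycken~\cite{UV} obtain negative curvature from singular value estimates for quadratic objectives on the fixed-rank manifold. H.~Zhang, Bi, and Lavaei~\cite{ZBL} extend~\cite{HLB} to approximate critical points when $r$ equals $\rs=\rank(\Xs)$.

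The sharp condition for the absence of spurious second-order critical points is $\beta/\alpha<1+2\sqrt{r/\rs}$. It is due to R.~Y.~Zhang~\cite{RZ} for positive semidefinite matrices and to McRae and R.~Y.~Zhang~\cite{MZ} for rectangular ones. T.~Zhang~\cite{TZ} gives a short derivation: he compresses the Hessian to the joint row and column spaces, completes a square, applies the Eckart--Young theorem, and counts the discarded singular values.

The arguments of~\cite{HLB} and~\cite{TZ} are the simplest we know for the qualitative part of the theorem. They bound $\gamma$ from below by a multiple of $s$. Since $s$ may be arbitrarily small or zero, such a bound does not by itself give the curvature estimates of~\cite{ZLTW}. We replace the fixed points and the best low-rank approximations by three trace inequalities, the Cauchy--Schwarz inequality, and $a^2+b^2\ge2ab$. These produce the terms in $s$ and $\sig$ of \eqref{eq:two} together, at critical points of every rank.

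Section~\ref{sec:prelim} fixes terminology, Section~\ref{sec:main} states the results, and Section~\ref{sec:proof} proves the main theorem. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $\langle Y,Z\rangle=\trace(Y^\T Z)$, and use $\|\cdot\|_F$ and $\|\cdot\|$ for the Frobenius and spectral norms. The $\ell$-th largest singular value is $\sigma_\ell(\cdot)$, the least eigenvalue is $\lambda_{\min}(\cdot)$, and $\preceq$ is the positive semidefinite order. Hessians are regarded as symmetric bilinear forms. The matrix $W\in\R^{(n+m)\times r}$ is $U$ stacked on $V$, and $\rho(W)$ means $\rho(U,V)$.

\subsection{Strict Saddle Property}
\begin{defi}
A \emph{critical point} of a twice differentiable function is a zero of its gradient. It is a \emph{strict saddle} if the Hessian there has a negative eigenvalue. The function has the \emph{strict saddle property} if all its critical points other than local minima are strict saddles. A local minimum is \emph{spurious} if it is not global.
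\end{defi}

\section{Problem Formulation and Main Results}\label{sec:main}
\subsection{Problem Formulation}
Besides \eqref{eq:rsc}, we assume that some matrix $\Xs$ satisfies
\begin{equation}\label{eq:target}
\nabla f(\Xs)=0,\qquad\rank(\Xs)=\rs\le r.
\end{equation}
If $\rs\ge1$, we put $\sig=\sigma_{\rs}(\Xs)$. The following standard fact (cf.~\cite[Proposition~1]{ZLTW}) shows that $\Xs$ is the only solution of \eqref{eq:original}.

\begin{prop}\label{prop:growth}
Assume \eqref{eq:rsc} and \eqref{eq:target}. If $\rank(X)\le r$ and $E=X-\Xs$, then
\[
\langle\nabla f(X),E\rangle\ge\alpha\|E\|_F^2,\quad
f(X)-f(\Xs)\ge\tfrac{\alpha}{2}\|E\|_F^2 .
\]
\end{prop}
\begin{proof}
Both $E$ and $\Xs+tE$ have rank at most $2r$. Hence $\phi(t)=f(\Xs+tE)$ satisfies $\phi''\ge\alpha\|E\|_F^2$, and $\phi'(0)=0$. Integrating once and twice gives the two claims.
\end{proof}

\subsection{Main Results}
\begin{thm}\label{thm:main}
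Fix any $\mu>0$. Every critical point of $\rho$ satisfies $U^\T U=V^\T V$.

Assume also \eqref{eq:rsc} and \eqref{eq:target}, with $\beta<2\alpha$. Then every critical point with $UV^\T=\Xs$ is a global minimizer of $\rho$. If $W$ is any other critical point, then $\rs\ge1$ and
\begin{equation}\label{eq:main}
\lambda_{\min}(\nabla^2\rho(W))\le-\Big(\alpha-\frac{\beta}{2}\Big)\sig<0 .
\end{equation}
In particular, $\rho$ has the strict saddle property, and each of its local minima is global and satisfies $UV^\T=\Xs$.
\end{thm}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~3]{ZLTW}. That result assumes $\beta\le1.5\alpha$ and $\mu\le\alpha/16$ in its second part. With $r^c=\rank(W)$, its upper bound on $\lambda_{\min}(\nabla^2\rho(W))$ is
\[
\begin{cases}
-0.08\,\alpha\sig, & r=\rs,\\
-0.05\,\alpha\min\{\sigma_{r^c}^2(W),\,2\sig\}, & r>\rs,\\
-0.1\,\alpha\sig, & r^c=0.
\end{cases}
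\]
Each of these numbers is at least $-0.1\,\alpha\sig$. For $\beta\le1.5\alpha$, the right side of \eqref{eq:main} is at most $-0.25\,\alpha\sig$, so all three bounds follow.
\end{remark}

The next result is not needed for Theorem~\ref{thm:main}. It shows that the same argument reaches the threshold of~\cite{MZ,TZ} while keeping an explicit curvature bound. Appendix~\ref{app:sharp} contains the additional step.

\begin{thm}\label{thm:sharp}
For $\rs\ge1$, Theorem~\ref{thm:main} remains true if $\beta<2\alpha$ is relaxed to $\beta/\alpha<1+2\sqrt{r/\rs}$ and \eqref{eq:main} is replaced by
\[
\lambda_{\min}(\nabla^2\rho(W))\le-\bigg(\alpha-\frac{\beta-\alpha}{2}\sqrt{\frac{\rs}{r}}\bigg)\sig<0 .
\]
\end{thm}

\begin{remark}\label{rem:rank}
Both proofs apply \eqref{eq:rsc} only to directions $Z$ of rank at most $2r$.
\end{remark}

\subsection{A Stylized Application}
In matrix sensing, $f(X)=\frac12\|\mathcal A(X-\Xs)\|_2^2$ for a linear map $\mathcal A$, and so $[\nabla^2f(X)](Z,Z)=\|\mathcal A(Z)\|_2^2$. Theorem~\ref{thm:sharp} and Remark~\ref{rem:rank}, with $\alpha=1-\delta$ and $\beta=1+\delta$, give the following.

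\begin{cor}
Let $1\le\rs\le r$, $\mu>0$ and $0\le\delta<1/2$. Suppose that $\big|\|\mathcal A(Z)\|_2^2-\|Z\|_F^2\big|\le\delta\|Z\|_F^2$ whenever $\rank(Z)\le2r$. Then $\lambda_{\min}(\nabla^2\rho(W))\le-(1-2\delta)\sig$ at every critical point with $UV^\T\ne\Xs$.
\end{cor}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We first show that critical points are balanced, and then establish the two inequalities in \eqref{eq:two}.

\subsection{Supporting Results}
We need one lemma. The number $\theta$ in it measures how far the column space of $\Xs$ is from lying in that of $U$. It is the $\sin\Theta$ distance of matrix perturbation theory, where estimates of this type are familiar~\cite{Wedin}. The few lines of proof are in Appendix~\ref{app:angle}.

\begin{lem}\label{lem:angle}
Let $U^\T U=V^\T V$, $X=UV^\T$, $s=\lambda_{\min}(U^\T U)$ and $1\le\rs\le r$, and let $G\in\R^{n\times m}$ satisfy $G^\T U=0$. Let $P$ and $\Ps$ be the orthogonal projectors onto the column spaces of $U$ and $\Xs$, and put $\theta=\|(I-P)\Ps\|_F$. Then
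\begin{align}
\|\Ps G\|_F&\le\|G\|\,\theta,\label{eq:angle1}\\
\|(I-\Ps)X\|_F&\ge s\sqrt{\theta^2+r-\rs}\ge s\,\theta,\label{eq:angle2}\\
\|X-\Xs\|_F&\ge\sig\theta.\label{eq:angle3}
\end{align}
\end{lem}

\subsection{The Formal Proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W$ be a critical point. Put $X=UV^\T$, $G=\nabla f(X)$, $\gamma=\|G\|$ and $s=\lambda_{\min}(U^\T U)$.

\smallskip
\noindent\textbf{Step 1: the factors are balanced.}
With $D=U^\T U-V^\T V$, the equation $\nabla\rho(W)=0$ reads
\[
GV=-\mu UD,\qquad G^\T U=\mu VD .
\]
Take inner products with $UD$ and $VD$, respectively. As $D$ is symmetric,
\[
-\mu\|UD\|_F^2=\langle G,UDV^\T\rangle=\mu\|VD\|_F^2 .
\]
So $UD$ and $VD$ vanish, and $D^2=U^\T UD-V^\T VD=0$. Thus $D=0$, and
\begin{equation}\label{eq:critical}
U^\T U=V^\T V,\qquad GV=0,\qquad G^\T U=0 .
\end{equation}
This proves the first assertion.

Now assume \eqref{eq:rsc} and \eqref{eq:target}. If $X=\Xs$, then $\rho(W)=f(\Xs)$, which is the minimum of $\rho$ by Proposition~\ref{prop:growth}. From here on let $E=X-\Xs\ne0$. Proposition~\ref{prop:growth} gives $\langle G,E\rangle>0$, while $\langle G,X\rangle=\langle GV,U\rangle=0$. Hence $G\ne0$ and $\Xs\ne0$.

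\smallskip
\noindent\textbf{Step 2: a large gradient gives negative curvature.}
Choose unit singular vectors $u,v$ with $Gv=-\gamma u$ and $G^\T u=-\gamma v$, and a unit eigenvector $q$ of $U^\T U=V^\T V$ for the eigenvalue $s$. By \eqref{eq:critical}, $U^\T u=0$ and $V^\T v=0$. Along the line
\[
U_t=U+t\,uq^\T,\qquad V_t=V+t\,vq^\T,
\]
both Gram matrices therefore increase by $t^2qq^\T$, and the regularizer stays zero. Moreover,
\[
U_tV_t^\T=X+tK+t^2uv^\T,\quad K=u(Vq)^\T+(Uq)v^\T .
\]
The two terms of $K$ are orthogonal, so $\|K\|_F^2=2s$. Since $\rank(K)\le2$, condition \eqref{eq:rsc} gives
\begin{align*}
\frac{d^2}{dt^2}\rho(U_t,V_t)\Big|_{t=0}
&=[\nabla^2f(X)](K,K)+2u^\T Gv\\
&\le2\beta s-2\gamma .
\end{align*}
The direction $(uq^\T,vq^\T)$ has squared norm $2$, so
\begin{equation}\label{eq:curvature}
\lambda_{\min}(\nabla^2\rho(W))\le\beta s-\gamma .
\end{equation}

\smallskip
\noindent\textbf{Step 3: the gradient is large.}
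With $\Ps$ and $\theta$ as in Lemma~\ref{lem:angle}, split $E$ into the orthogonal pieces
\[
A=\Ps E,\qquad B=(I-\Ps)E=(I-\Ps)X .
\]
Let $a,b,e$ be the Frobenius norms of $A,B,E$, so that $e^2=a^2+b^2$. We have $\langle G,B\rangle=\langle GV,(I-\Ps)U\rangle=0$. By Proposition~\ref{prop:growth}, the Cauchy--Schwarz inequality and \eqref{eq:angle1},
\begin{equation}\label{eq:key}
0<\alpha e^2\le\langle G,E\rangle=\langle\Ps G,A\rangle\le\gamma\,\theta a .
\end{equation}
In particular $\theta a>0$. Using $\beta<2\alpha$ for the first time, and then \eqref{eq:angle2} and \eqref{eq:angle3}, we continue:
\begin{align*}
\gamma\,\theta a\ge\alpha e^2
&=\tfrac{\beta}{2}(a^2+b^2)+(\alpha-\tfrac{\beta}{2})e^2\\
&\ge\big(\beta b+(\alpha-\tfrac{\beta}{2})e\big)\,a\\
&\ge\big(\beta s+(\alpha-\tfrac{\beta}{2})\sig\big)\,\theta a .
\end{align*}
Cancel $\theta a$ and substitute into \eqref{eq:curvature} to obtain \eqref{eq:main}. The last sentence of the theorem follows because a local minimum is a critical point with positive semidefinite Hessian.
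\end{proof}

\section{Conclusion}\label{sec:conclusion}
At a non-optimal critical point of the factored problem, the gradient of $f$ is orthogonal to both factors and yet strongly correlated with the error. These two facts force its spectral norm to exceed $\beta s$ by a fixed multiple of $\sig$. A rank-one perturbation that preserves the balance of the factors turns the excess into negative curvature. This accounts for the whole theorem of~\cite{ZLTW}, with exact and over-parameterized ranks treated alike.

\appendices
\section{Proof of Lemma~\ref{lem:angle}}\label{app:angle}
\begin{proof}
We have $PG=0$ and $XX^\T=UV^\T VU^\T=(UU^\T)^2$, and the nonzero eigenvalues of $UU^\T$ are at least $s$. Hence
\begin{gather*}
GG^\T\preceq\|G\|^2(I-P),\qquad XX^\T\succeq s^2P,\\
\Xs(\Xs)^\T\succeq(\sig)^2\Ps .
\end{gather*}
Take inner products with the positive semidefinite matrices $\Ps$, $I-\Ps$ and $I-P$, in this order. Since $\theta^2=\langle I-P,\Ps\rangle=\rs-\langle P,\Ps\rangle$, we get
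\begin{align*}
\|\Ps G\|_F^2&\le\|G\|^2\theta^2,\\
\|(I-\Ps)X\|_F^2&\ge s^2\big(\theta^2+\rank(U)-\rs\big),\\
\|(I-P)\Xs\|_F^2&\ge(\sig)^2\theta^2 .
\end{align*}
The first line is \eqref{eq:angle1}. The second gives \eqref{eq:angle2}, because $\rank(U)=r$ unless $s=0$. The third gives \eqref{eq:angle3}, because $(I-P)\Xs=(I-P)(\Xs-X)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}
\begin{proof}
The proof of Theorem~\ref{thm:main} is valid up to and including \eqref{eq:key} for all $\beta\ge\alpha$, and we keep its notation. By \eqref{eq:key} and \eqref{eq:angle3}, $\gamma\theta a\ge\alpha ea\ge\alpha\sig\theta a$, so $\gamma\ge\alpha\sig$. Put
\[
\kappa=\frac{\beta-\alpha}{2\alpha}\sqrt{\frac{\rs}{r}}<1 .
\]
It is enough to show that $\beta s\le\kappa\gamma$, since \eqref{eq:curvature} then gives $\lambda_{\min}(\nabla^2\rho(W))\le-(1-\kappa)\alpha\sig$, as claimed.

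We may assume $s>0$. From \eqref{eq:angle2} and $0<\theta^2\le\rs$ we get $b\ge s\theta\sqrt{r/\rs}>0$. The symmetric bilinear form
\[
H=\int_0^1\nabla^2f(\Xs+tE)\,dt
\]
satisfies $H(E,Z)=\langle G,Z\rangle$ for every $Z$. Let $M$ be its $2\times2$ matrix on the plane with orthonormal basis $A/a$, $B/b$. All matrices in this plane have rank at most $\rs+r$, so the eigenvalues of $M$ lie in $[\alpha,\beta]$. Since $\langle G,B\rangle=0$,
\[
M\begin{bmatrix}a\\ b\end{bmatrix}=\begin{bmatrix}c\\ 0\end{bmatrix},
\qquad c=\frac{\langle G,A\rangle}{a},
\]
and $0<c\le\gamma\theta$ by \eqref{eq:key}. Thus $b=c\,(M^{-1})_{21}$. The number $(M^{-1})_{21}$ is also an entry of $M^{-1}-\frac12(\alpha^{-1}+\beta^{-1})I$, whose spectral norm is at most $\frac12(\alpha^{-1}-\beta^{-1})$. Therefore
\[
s\theta\sqrt{r/\rs}\le b\le\frac{\beta-\alpha}{2\alpha\beta}\,\gamma\theta .
\]
Cancelling $\theta$ gives $\beta s\le\kappa\gamma$.
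\end{proof}

\end{document}
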